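# Finitely many moments are nearly efficient at every signal-to-noise ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gaussian latent-variable models, the generalized method of moments (GMoM) is known to match maximum likelihood as the signal-to-noise ratio (SNR) tends to zero. We remove the low-SNR assumption. For orbit recovery under any compact group, with one class or several, the moments up to order $O(\log^3(1/\varepsilon))$ retain a fraction $1-\varepsilon$ of the Fisher information in every direction, simultaneously for all signals and all noise levels. The same order suffices at every noise level for a generic volume in cryo-electron microscopy (cryo-EM). For equal-weight mixtures of $K$ Gaussians in arbitrary dimension, the order needed is $2^{\Theta(K)}\log^3(1/\varepsilon)$. Thus the exponent $3$ is sharp, and efficiency requires exponentially more moments than identifiability. In orbit recovery and Gaussian mixtures, we also show that a single moment estimator attains the parametric Hellinger rate uniformly in the signal, the noise level and the sample size.

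## 1. Introduction

Gaussian mixtures, multi-reference alignment and cryo-EM all ask for a signal that is observed through an unknown label or transformation and corrupted by Gaussian noise. The method of moments, which Pearson introduced for mixtures [22], compresses such data in one pass into a summary whose size does not grow with the sample. The standard objection, due to Fisher [10], is that this summary discards information that the likelihood uses.

**Moments beyond low SNR.** Balanov, Bendory and Edidin [1] showed that the objection disappears when the signal is fixed and the SNR tends to zero. Their argument expands the likelihood around pure noise, and gives no guarantee at moderate or high SNR. There, the loss of any given set of moments could be large, and the order needed to repair it could grow with the SNR or blow up near degenerate signals. We show that in the main model classes a bounded order always suffices, and we determine how it depends on the tolerated loss.

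### 1.1 Problem formulation

We observe $n$ independent copies of
$$Y=\beta A(Z)\theta+\xi,\qquad \xi\sim\mathcal N(0,I_d),$$
where $Z$ is latent, the linear maps $A(z)$ are known, and $\mathrm{SNR}=\beta^2$.

**The GMoM estimator.** Let $\psi(y)$ list the monomials of degrees $1,\dots,L$. Let $M_n$ be its empirical mean, and let $M(\theta)$ and $\Sigma_L$ be its population mean and covariance. Optimally weighted GMoM minimizes $(M_n-M(\theta))^\top\Omega_n(M_n-M(\theta))$, where $\Omega_n$ consistently estimates $\Sigma_L^{-1}$. At a regular parameter, its asymptotic covariance on the identifiable directions is the inverse of
$$\mathcal I_L=DM(\theta)^\top\Sigma_L^{-1}DM(\theta),$$
whereas that of maximum likelihood is the inverse of the Fisher information $\mathcal I$ [13, 1].

**Measuring the loss.** We define $\mathrm{Loss}_L$ as the smallest $\varepsilon\ge0$ such that
$$\mathcal I_L\succeq(1-\varepsilon)\,\mathcal I .$$
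This is a relative bound in the worst direction, and it makes sense even when $\mathcal I$ is singular. At a regular parameter it says that the asymptotic covariance of GMoM is at most $(1-\varepsilon)^{-1}$ times the Cramér–Rao bound.

**Motivating example.** For $Y=\pm\beta+\xi$ on the line, the score for $\beta$ is $y\tanh(\beta y)-\beta$. It is close to $\beta(y^2-1)$ for small $\beta$ and to $(y^2-\beta^2)/(2\beta)$ for large $\beta$. So two moments are efficient at both extremes. In between, the poles at $\pm i\pi/(2\beta)$ obstruct polynomial approximation. We will see that the largest loss over $\beta$ is $\exp(-\Theta(L^{1/3}))$, and that a loss of this size occurs at $\mathrm{SNR}\asymp L^{1/3}$.

### 1.2 Main results

**Theorem 1.1 (Informal statement: efficiency at every SNR).** *Moments up to order $C\log^3(1/\varepsilon)$ give $\mathrm{Loss}_L\le\varepsilon$ at every SNR in the following models.*

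1. *Orbit recovery under a compact group, with $K$ classes. The constant depends on the representation, on $K$ and on the smallest class weight, but not on the signals.*
2. *Cryo-EM with a generic band-limited volume on at least five shells. Here the constant may depend on the volume.*

The first statement needs no genericity, separation or boundedness. It covers signals with symmetries, colliding classes, and signals whose components live on very different scales.

**Theorem 1.2 (Informal statement: the number of moments).** *Let $L^\star(K,\varepsilon)$ be the least order that gives $\mathrm{Loss}_L\le\varepsilon$ for all equal-weight mixtures of $K\ge2$ spherical Gaussians, in all dimensions. There are absolute constants $c,C$ such that*
$$c\,2^K\log^3(1/\varepsilon)\le L^\star(K,\varepsilon)\le C^K\log^3(1/\varepsilon),\qquad 0<\varepsilon\le\tfrac12 .$$

For comparison, $2K-1$ moments identify such a mixture [25, 7]. The formal statements are Theorems 3.1–3.3. Proposition 3.4 shows that a geometric hypothesis is necessary in projection models, and Corollary 3.5 gives finite-sample guarantees.

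**Idea of the proof.** We must approximate every score by a polynomial. The error must be small relative to the norm of the score, which can be arbitrarily small. Moreover, one polynomial must work near all orbits at once, however large or far apart they are. Both requirements are met by a uniform interpolation theorem on the orbit space (Proposition 2.3). Used at order three, it bounds a score pointwise by its own norm. Used at high order, it converts a band-limited approximation of the score into a polynomial.

### 1.3 Related work

The closest result is [1], which proves $\mathrm{Loss}_L=O(\mathrm{SNR}^{L+1-r})$ at a fixed signal as $\mathrm{SNR}\to0$, where $r\le L$ is the local identifiability order. Sample complexity, identifiability and likelihood geometry at low SNR are studied in [2, 3, 4, 9, 17]. In high-dimensional alignment, [8] attains optimal rates with moments at high noise and with the likelihood at low noise.

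For a fixed distribution, GMoM is efficient exactly when the score lies in the closed span of the moment functions [5]. The approach to efficiency with polynomial moments was examined in [11]. This criterion gives neither a rate nor uniformity in the parameter. For mixtures with bounded means, [25, 7] compare statistical distances with moment differences, up to constants that depend on the radius and on $K$.

The works [12, 6] approximate $\nabla_y\log p$ for Gaussian mixtures by *piecewise* polynomials, in absolute error. A moment estimator needs a single polynomial and relative error. The link between analyticity in a strip and the decay of Hermite coefficients goes back to Hille [15]. We use Kergin interpolation in Micchelli's form [20], and Luna's theorems on invariants [18, 19]. Induction over slice representations is borrowed from the theory of lifting curves over invariants; see [21].

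## 2. Statistical model and geometric preliminaries

**Notation.** We write $\phi$ for the standard Gaussian density, extended to $\mathbb C^d$, and $z\cdot z=\sum z_j^2$. The closed real and complex Euclidean balls are $\mathbb B(x,r)$ and $\mathbb B_{\mathbb C}(x,r)$. The constants $c,C$ may change from line to line. They are absolute unless stated otherwise.

### 2.1 Scores and the GMoM information

An invertible linear change of $y$ preserves polynomial degrees, and hence $\mathrm{Loss}_L$. We may therefore write $Y=X+\xi$, with $X\sim\pi$ and density $p=\pi*\phi$. Let $\|\cdot\|$ be the norm of $L^2(p)$, and let $\Pi_L$ be the orthogonal projection onto polynomials of degree at most $L$.

A parameter direction $h$ gives a derivative $q$ of $p$ and a score $S=q/p$. Since $\mathbb ES=0$ and $DM(\theta)h=\mathbb E[\psi S]$, we have $h^\top\mathcal Ih=\|S\|^2$ and $h^\top\mathcal I_Lh=\|\Pi_LS\|^2$, as in [5, 1]. Thus
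$$\mathrm{Loss}_L=\sup_{S\ne0}\frac{\|S-\Pi_LS\|^2}{\|S\|^2},\tag{2.1}$$
with the value $0$ if all scores vanish. In particular, the loss is nonincreasing in $L$.

### 2.2 Model classes

**Heterogeneous orbit recovery.** Let $G\subset O(d)$ be compact. We observe
$$Y=g\theta_J+\sigma\xi,\qquad g\sim\mathrm{Haar}(G),\qquad \mathbb P(J=i)=w_i\ge w\quad(1\le i\le K),\tag{2.2}$$
with $g,J,\xi$ independent. The signals, the weights and $\sigma$ may all be unknown. The case $K=1$ is ordinary orbit recovery, and the trivial group gives Gaussian mixtures.

After scaling to $\sigma=1$, every derivative of the density has the form
$$q(y)=\Lambda(F_y),\qquad F_y(x)=\int_G\phi(y-gx)\,dg,\tag{2.3}$$
where $\Lambda$ is a real linear combination of partial derivatives of order at most two at $\theta_1,\dots,\theta_K$. Orders $0$, $1$ and $2$ perturb the weights, the signals and the noise, respectively. Our upper bounds hold for every such $\Lambda$.

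**Projection models.** Here $Y=\beta x+\xi$, where the clean observation $x=A(Z)\theta$ has law $\mu$ on a set $\mathcal M\subset\mathbb R^d$.

**Assumption 2.1 (Regular projection model).**

1. $\mathcal M$ is a compact real-analytic submanifold without boundary, and $\mu$ has a positive analytic density on it.
2. There are polynomials $P_1,\dots,P_m$ that vanish on $\mathcal M$ and whose gradients span the normal space at every point of $\mathcal M$.
3. The derivatives of the density are
$$q_\tau(y)=\int\big[a(x)+\beta\langle v(x),y-\beta x\rangle\big]\phi(y-\beta x)\,\mu(dx),\tag{2.4}$$
where $\tau=(a,v)$ ranges over a fixed finite-dimensional space $\mathcal T$ of analytic maps $\mathcal M\to\mathbb R\times\mathbb R^d$.

If $z\mapsto A(z)\theta$ is an analytic embedding, a perturbation $h$ of the signal gives $v(A(z)\theta)=A(z)h$. The function $a$ allows unknown parameters in the latent distribution.

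In cryo-EM, a volume is given by its Hartley transform $\Theta=(\theta_1,\dots,\theta_s)$ on $s$ spherical shells. Each $\theta_j$ lies in the space $\mathcal B$ of real polynomials on $\mathbb S^2$ of degree at most a band limit, which we take to be at least $1$. The clean image at pose $g\in SO(3)$ is the function $e\mapsto\Theta(ge)$ on the equator.

### 2.3 Uniform interpolation on the orbit space

The next two propositions are proved in Appendix B. Their point is that the degree does not depend on the positions of the points or on the radius.

**Proposition 2.2 (Points).** *Let $\kappa=1000^K$, $x_1,\dots,x_K\in\mathbb R^d$, $R>0$, and let $N\ge1$ be an integer. Suppose $F$ is holomorphic with $|F|\le1$ on $\bigcup_i\mathbb B_{\mathbb C}(x_i,\kappa R)$. Then some polynomial $f$ of degree at most $\kappa N$ satisfies*
$$|f(z)-F(z)|\le(|z-x_i|/R)^N\qquad\text{for all }i\text{ and }z\in\mathbb B_{\mathbb C}(x_i,R).$$

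**Proposition 2.3 (Orbits).** *For every compact $G\subset O(d)$ and every $K$ there is an integer $\kappa$ with the following property. Let $\theta_1,\dots,\theta_K\in\mathbb R^d$, $R>0$ and $N\ge1$. Suppose $F$ is entire and $G$-invariant, with $|F|\le1$ on $\bigcup_i\mathbb B_{\mathbb C}(\theta_i,\kappa R)$. Then some $G$-invariant polynomial $f$ of degree at most $\kappa N$ satisfies*
$$|f(y)-F(y)|\le(|y-\theta_i|/R)^N\qquad\text{for all }i\text{ and }y\in\mathbb B(\theta_i,R).$$

## 3. The statistical efficiency of GMoM at every SNR

Throughout, $0<\varepsilon\le1/2$.

### 3.1 Orbit recovery

**Theorem 3.1 (Uniform efficiency).** *For every compact $G\subset O(d)$ and every $K$ there is $C(G,K)$ such that, in model (2.2),*
$$L\ge C(G,K)\log^3\frac1{\varepsilon w}\quad\Longrightarrow\quad\mathcal I_L\succeq(1-\varepsilon)\,\mathcal I$$
*for all $\theta_1,\dots,\theta_K\in\mathbb R^d$, all weights $w_i\ge w$ and all $\sigma>0$.*

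The proof is in Appendix C.

### 3.2 The number of moments in Gaussian mixtures

**Theorem 3.2 (Upper and lower bounds).** *Consider mixtures of $K$ Gaussians with a common nonsingular covariance.*

1. *If the weights are at least $w$ and $L\ge C^K\log^3(1/(\varepsilon w))$, then $\mathrm{Loss}_L\le\varepsilon$ in every dimension. The means, the weights and the covariance may all be unknown.*
2. *If $K\ge2$ and $L<c\,2^K\log^3(1/\varepsilon)$, then some univariate mixture with known equal weights and known variance has $\mathrm{Loss}_L>\varepsilon$. If $L<2^{K-1}$, the supremum of the loss over these mixtures is $1$.*

The two parts are proved in Appendices C and D. Taking $w=1/K$ gives Theorem 1.2. For $K=2$, the $\log^3$ lower bound comes from the model $Y=\pm\beta+\xi$. This is also an orbit-recovery model and satisfies Assumption 2.1, so the exponent $3$ cannot be lowered in Theorem 3.1 or Theorem 3.3.

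### 3.3 Projection models and cryo-EM

**Theorem 3.3 (Efficiency in projection models).**

1. *Under Assumption 2.1 there is $C(\mathcal M,\mu,\mathcal T)$ such that $\mathrm{Loss}_L\le\varepsilon$ for all $\beta>0$ whenever $L\ge C(\mathcal M,\mu,\mathcal T)\log^3(1/\varepsilon)$.*
2. *In cryo-EM with $s\ge5$ shells, Assumption 2.1 holds for all volumes outside a proper algebraic subset. The pose distribution may have any positive analytic density, known or ranging over a finite-dimensional analytic family.*

Some hypothesis on $\mathcal M$ is needed, as the following example with a boundary shows.

**Proposition 3.4 (Failure at a moving boundary).** *Let $Y=\beta\theta u+\xi$ with $u$ uniform on $[-1,1]$; this is a randomly rotated vector in $\mathbb R^3$ projected onto a line. At $\theta=1$ and for each fixed $L$, we have $\mathcal I_L/\mathcal I=O(1/\beta)$ as $\beta\to\infty$.*

Both results are proved in Appendix E.

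### 3.4 Finite-sample guarantees

Let $\mathcal P$ be the set of laws (2.2) with given $G,K,w,\sigma$, and let $H^2(P,P')=\frac12\int(\sqrt p-\sqrt{p'})^2$. The continuously updated GMoM criterion [14] is
$$Q_n(P)=(M_n-M(P))^\top\Sigma_L(P)^{-1}(M_n-M(P)).$$

**Corollary 3.5 (All sample sizes).** *Let $L\ge C(G,2K)\log^3(4/w)$. The following hold for all $n$, all $\sigma$ and all $P\in\mathcal P$.*

1. *For each $P'\in\mathcal P$ different from $P$, thresholding one linear combination of the moments $M_n$ tests $P$ against $P'$ with total error at most $4/(nH^2(P,P'))$.*
2. *Every estimator $\widehat P\in\mathcal P$ with $Q_n(\widehat P)\le\inf_{\mathcal P}Q_n+1/n$ satisfies*
$$\mathbb E_P\,H^2(\widehat P,P)\le\frac2n\binom{d+L}{L}.$$

Any test needs order $H^{-2}$ samples. So two laws in $\mathcal P$ that the raw data can distinguish are also distinguished by the moments, with a constant factor more samples. The proof is in Appendix F.

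## 4. Discussion and outlook

In orbit recovery, Gaussian mixtures and regular projection models, low SNR is not needed for moments to be nearly efficient. Low SNR only lowers the order that is required. Several questions remain.

**The size of the constants.** The constant $C(G,K)$ comes from a compactness argument and is not explicit, and the constant in cryo-EM depends on the volume. For mixtures we do not know the base of the exponential in $K$. The lower bound $2^{K-1}$ uses widely separated scales, and much smaller orders may suffice for typical signals.

**Finite samples and computation.** The factor $1-\varepsilon$ concerns information matrices, and hence covariances as $n\to\infty$. Our bounds for finite $n$ are optimal only up to constants. We make no claim about the cost of minimizing the GMoM criterion.

# Appendix

**Appendix organization.** Appendix A collects approximation tools, and Appendix B proves the interpolation results. Appendices C and D give the upper and lower bounds. Appendix E treats projection models, and Appendix F proves the finite-sample statements.

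## A. Preliminaries

Define $U(y)=\mathbb E[e^{|\xi|^2/4}\mid Y=y]$, so that $\mathbb EU(Y)=2^{d/2}$. For real $y$ and complex $|\zeta|\le\rho$,
$$|\phi(y+\zeta)|\le\phi(y)e^{\rho|y|+\rho^2/2}\le\phi(y)e^{|y|^2/16+5\rho^2}.$$
Jensen's inequality then gives
$$\int\sup_{|\zeta|\le\rho}|\phi(y-x+\zeta)|\,\pi(dx)\le e^{5\rho^2}p(y)U(y)^{1/4}.\tag{A.1}$$

**Lemma A.1 (Growth, tails and truncation).** *Let $f$ be a polynomial of degree at most $L$.*

1. *If $|f|\le B$ on $\mathbb B(x,R)$, then $|f(z)|\le B\,(C\max\{1,|z-x|/R\})^L$ on $\mathbb C^d$.*
2. *If $|f|\le B$ within distance $R$ of $\operatorname{supp}\pi$ and $R^2\ge CL$, then $\mathbb E[f(Y)^2;\,|\xi|>R]\le2^{d/2}B^2e^{-R^2/8}$.*
3. *If $F$ is entire and $|F(z)|\le Be^{\Omega|\operatorname{Im}z|}$, its Taylor polynomial of degree $L$ at $0$ is within $Be^{2\Omega\rho}2^{-L}$ of $F$ on $\mathbb B(0,\rho)$.*

*Proof.* For (1), take $x=0$ and $R=1$. A polynomial of degree $L$ bounded by $B$ on $[-1,1]$ has coefficients at most $BC^L$. Applied on lines through $0$, this bounds each homogeneous part of $f$ on the real unit ball. Polarization extends the bound to the complex unit ball at the cost of $(2e)^L$, and we sum over the parts.

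For (2), part (1) gives $|f(X+\xi)|\le B(C|\xi|/R)^L\le Be^{|\xi|^2/16}$ when $|\xi|>R$. Now use $\mathbb Ee^{|\xi|^2/4}=2^{d/2}$. Part (3) is Cauchy's estimate on the ball of radius $2\rho$. ∎

**Lemma A.2 (A Jackson-type estimate).** *Let $\widetilde S:\mathbb R^d\to[-B,B]$ be measurable, let $N\ge1$ be an integer, and let $\delta>0$. There is an entire $F$, real on $\mathbb R^d$, with*
$$|F(z)|\le(12N)^dBe^{\Omega|\operatorname{Im}z|},\qquad\Omega=36d^{3/2}N/\delta,$$
*that has the following property. Suppose $y\in\mathbb R^d$ and some holomorphic $g$ satisfies $|g|\le B$ on $\mathbb B_{\mathbb C}(y,\delta)$ and $|g-\widetilde S|\le\eta$ on $\mathbb B(y,\delta)$. Then*
$$|F(y)-\widetilde S(y)|\le(12N)^d(3B2^{-N}+2\eta).$$

*Proof.* Put $m=N+2$ and
$$k_1(t)=\frac{\sin2t}{\pi t}\Big(\frac{\sin(t/m)}{t/m}\Big)^m,\qquad k(x)=\prod_{j=1}^dk_1(x_j).$$
The Fourier transform of $k_1$ equals $1$ on $[-1,1]$ and vanishes outside $[-3,3]$. Also $|k_1(t)|\le\min\{1,m/|t|\}^m$, so $\int|k_1||t|^j\le4m^{j+1}$ for $j\le N$. Hence convolution with $k$ reproduces polynomials of degree less than $N$, and
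$$\int|k|\le(4m)^d,\qquad\int|k||x|^N\le(4m)^d(dm)^N.$$

Let $\lambda=4dm/\delta$ and $F(y)=\int\widetilde S(y-x/\lambda)k(x)\,dx$. This function is bounded by $(4m)^dB$ and has spectrum in $[-3\lambda,3\lambda]^d$. The growth bound follows from the Paley–Wiener and Phragmén–Lindelöf theorems.

Let $T$ be the Taylor polynomial of $g$ at $y$ of degree $N-1$. Its homogeneous terms, like those of $g$, are at most $B(|x|/\delta)^j$ at $y+x$. Treating $|x|\le\delta/2$ and $|x|>\delta/2$ separately gives, for all real $x$,
$$|\widetilde S(y+x)-T(y+x)|\le\eta+3B(2|x|/\delta)^N.$$
Integration against the kernel yields $|F(y)-g(y)|\le(4m)^d(\eta+3B2^{-N})$. ∎

**Proposition A.3 (Band-limited approximation of a score).** *Let $q$ be entire and real on $\mathbb R^d$, let $B\ge1$, and suppose that*
$$|q(y+\zeta)|\le B\,p(y)U(y)^{1/4}\qquad(y\in\mathbb R^d,\ \zeta\in\mathbb C^d,\ |\zeta|\le1).\tag{A.2}$$
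*Let $\ell\ge C(d^2+\log B)$ and $\Omega=Cd^{3/2}\ell^{3/2}$. Then there is an entire $F$, real on $\mathbb R^d$, such that $S=q/p$ satisfies*
$$\|S-F\|^2\le e^{-\ell/4},\qquad|F(z)|\le e^{\ell/3+\Omega|\operatorname{Im}z|}.$$
*If $\pi$ and $q$ are $G$-invariant, $F$ can be taken invariant.*

*Proof.* Let $E=\{U\le e^\ell\}$, so that $\mathbb P(Y\notin E)\le2^{d/2}e^{-\ell}$. Put $\delta=1/(8\sqrt\ell)$. We have
$$p(y+\zeta)=p(y)e^{-\zeta\cdot\zeta/2}\,\mathbb E[e^{-\zeta\cdot\xi}\mid Y=y].$$
Since $\delta|\xi|\le|\xi|^2/(32\ell)+1/8$, Jensen's inequality gives $\mathbb E[e^{\delta|\xi|}\mid Y=y]\le e^{1/4}$ on $E$. Therefore, for $y\in E$ and $|\zeta|\le\delta$,
$$|p(y+\zeta)|\ge e^{-1/128}(2-e^{1/4})\,p(y)\ge p(y)/2 .$$
So $S$ is holomorphic and bounded by $B_1=2Be^{\ell/4}$ on $\mathbb B_{\mathbb C}(y,\delta)$.

Apply Lemma A.2 to $\widetilde S=S\,\mathbf 1\{|S|\le B_1\}$, with $N=\lceil\ell\rceil$ and $\eta=0$. The assumption on $\ell$ gives $3(12N)^dB_1\le e^{\ell/3}$. This yields the growth bound, and $|F-S|\le e^{-\ell/3}$ on $E$. Outside $E$, (A.2) gives
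$$\mathbb E[S^2;E^c]\le B^2\,\mathbb E[U^{1/2};U>e^\ell]\le B^22^{d/2}e^{-\ell/2},\qquad\mathbb E[F^2;E^c]\le2^{d/2}e^{-\ell/3}.$$
These estimates prove the $L^2$ bound. Averaging $F$ over $G$ preserves both bounds. ∎

## B. Uniform interpolation

### B.1 Proof of Proposition 2.2

By scaling, let $R=1$. Put $b=1000$ and $m=KN$.

**Step 1: Clusters.** Fix $i$, and list the distances from $x_i$ to the $K$ points as $0=\rho_1\le\dots\le\rho_K$. Choose $k$ minimizing $\max\{\rho_k,1\}/b^k$, and set $s_i=\max\{\rho_k,1\}$. Minimality gives
$$1\le s_i\le b^{K-1},\qquad\rho_{k+j}\ge b^js_i\quad(j\ge1).$$
The *cluster* of $i$ consists of the points within distance $s_i$ of $x_i$.

Select an index with largest $s_i$, remove its cluster, and repeat with the remaining indices. If $i'$ is selected after $i$, then $|x_{i'}-x_i|\ge bs_i>s_i+s_{i'}$. So the selected clusters partition the points.

**Step 2: A polynomial for one cluster.** Take a selected cluster, translate its center to $0$, and write $s=s_i$. Let $r_1\le r_2\le\cdots$ be the norms of the points outside it, so $r_j\ge b^js$. Define
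$$W(z)=\prod_j\Big(1-\frac{z\cdot z}{r_j^2}\Big)^{m_j},\qquad m_j=8^jm .$$
For $|z|\le30s$ we have $|\log W|\le1800\,m\sum_j(8/b^2)^j\le m/50$. Thus $g=F/W$ is holomorphic and bounded by $e^{m/50}$ on this ball.

Choose nodes $a_1,\dots,a_m$ from the cluster, using each of its points at least $N$ times. The Kergin interpolant $T$ of $g$ at these nodes is a polynomial of degree less than $m$. It satisfies [20]
$$g(z)-T(z)=\int D^mg(t_0z+t_1a_1+\dots+t_ma_m)[z-a_1,\dots,z-a_m]\,dt,$$
where the integral is over the standard simplex, of volume $1/m!$.

At points of norm at most $2s$, Cauchy's estimate bounds the norm of the multilinear form $D^mg$ by $e^{m/50}(m/(28s))^m$. Hence $|g-T|\le e^{m/50}(3e/28)^m$ for $|z|\le2s$, and therefore
$$|F-WT|\le3^{-m},\qquad|T|\le3^m\qquad(|z|\le2s).$$
The remainder formula also shows that $F-WT$ vanishes to order $N$ at each point of the cluster.

**Step 3: The other points.** Let $x$ be the outside point of norm $r_j$, and let $|z-x|\le1$. Then $z\cdot z=r_j^2(1+\eta)$ with $|\eta|\le3/r_j$. We bound the factors of $W$, before raising them to their powers.

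- For $l>j$, put $t=r_j^2/r_l^2\le1$. The factor has modulus $|1-t-t\eta|\le1$.
- For $l=j$, the factor has modulus at most $3/r_j$.
- For $l<j$, the factor has modulus at most $r_j^2$.

The maximum principle gives $|T(z)|\le3^m(|z|/2s)^m\le r_j^{2m}$. Since $2m+2\sum_{l<j}m_l\le2m_j/7$ and $r_j\ge1000$,
$$|W(z)T(z)|\le(3r_j^{-5/7})^{m_j}\le3^{-m}.$$
Moreover, $WT$ vanishes to order $m_j\ge N$ at $x$.

**Step 4: Summation.** Let $f$ be the sum of the polynomials $WT$ over the selected clusters. Its degree is at most $8^Km\le\kappa N$. On each $\mathbb B_{\mathbb C}(x_i,1)$ we have $|f-F|\le K3^{-m}\le1$, and $f-F$ vanishes to order $N$ at $x_i$. The Schwarz lemma on complex lines through $x_i$ completes the proof. ∎

### B.2 Proof of Proposition 2.3

We prove the statement for every compact Lie group $G$ acting orthogonally on a nonzero Euclidean space $V$. The proof is by lexicographic induction on the triple formed by $\dim G$, the number of components of $G$, and $K$. Passing to a proper closed subgroup lowers this triple.

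Let $\Phi:V\to\mathbb R^k$ list generators of the ring of invariant polynomials. This map separates orbits. We use two classical results.

**(I1)** Every invariant entire function $F$ on $V_{\mathbb C}$ equals $\Psi\circ\Phi$ with $\Psi$ entire on $\mathbb C^k$ [19, 24]. By the open mapping theorem for Fréchet spaces, for each $\rho$ there are then $\rho'$ and $C$ such that $\Psi$ can be chosen with $\sup_{|u|\le\rho}|\Psi|\le C\sup_{|z|\le\rho'}|F|$.

**(I2)** (Slice theorem [18, 23]; see [21, §2.3].) Let $x\in V$ have stabilizer $G_x$, and let $V_x$ be the normal space to the orbit at $x$. Let $\Phi_x$ list generators of the $G_x$-invariants on $V_x$. There is a smooth map $s_x$ from a neighborhood of $x$ to $V_x$ with $s_x(x)=0$ and $x+s_x(y)\in Gy$. There is also a holomorphic map $H_x$, defined near $\Phi(x)$, with $\Phi_x(v)=H_x(\Phi(x+v))$ for small $v\in V_x$.

**Step 1: Normalization.** The statement is unchanged by scaling, by translation by a $G$-fixed vector, and by moving each $\theta_i$ within its orbit. So we may assume that $\theta_1$ is orthogonal to the fixed subspace and that
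$$\max\{R,|\theta_1|,\dots,|\theta_K|\}=1.$$
If we allow $R=0$, these configurations form a compact set. Any constant larger than a valid $\kappa$ is valid. It therefore suffices to find, for each configuration $(\theta^0,R^0)$, one $\kappa$ that works for all nearby configurations with $R>0$. Below, constants may depend on $(G,V,K,\theta^0,R^0)$, but not on $R$, $N$ or $F$.

**Step 2: The case $R^0>0$.** Assume $R\ge R^0/2$, and let $\lambda$ be a Lipschitz constant of $\Phi$ on $\mathbb B(0,2)$. If $\kappa$ is large, (I1) gives $F=\Psi\circ\Phi$ with $|\Psi|\le C$ on the balls $\mathbb B_{\mathbb C}(\Phi(\theta_i),2\lambda\cdot1000^K)$.

Apply Proposition 2.2 to $\Psi/C$ at the points $\Phi(\theta_i)$, with radius $2\lambda$ and order $N'=N+\lceil\log_2C\rceil$. We obtain a polynomial $P$ of degree $O(N)$ such that, for $|y-\theta_i|\le R\le1$,
$$|P(\Phi(y))-F(y)|\le C(|y-\theta_i|/2)^{N'}\le(|y-\theta_i|/R)^N.$$
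Take $f=P\circ\Phi$.

**Step 3: The case $R^0=0$; passage to slices.** Group the indices according to the orbit of $\theta_i^0$. After moving the points within their orbits, all $\theta_i^0$ in one group equal a single point $x$.

For each group, either $G_x\ne G$ or the group has fewer than $K$ indices. Otherwise every $\theta_i^0$ would equal one fixed vector. That vector would be $0$ by the condition on $\theta_1$, contradicting the normalization. So the induction hypothesis applies to $G_x$ acting on $V_x$, with the points $v_i=s_x(\theta_i)$ of that group. Let $\kappa'$ be a common constant for all groups, and let $\lambda\ge1$ be a common Lipschitz constant of the maps $s_x$ near $x$.

The function $F(x+\cdot)$ on $V_x$ is entire and $G_x$-invariant. If $\kappa\ge2\lambda\kappa'$, it is bounded by $1$ on $\mathbb B_{\mathbb C}(v_i,2\lambda\kappa'R)$, because $x+v_i\in G\theta_i$. Induction with radius $2\lambda R$ gives a $G_x$-invariant polynomial $T_x$ of degree at most $\kappa'N$. It satisfies $|T_x|\le2$ on $\mathbb B(v_i,2\lambda R)$. Since $F(y)=F(x+s_x(y))$, it also satisfies
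$$|T_x(s_x(y))-F(y)|\le(t/2)^N\qquad\text{when }|y-\theta_i|=tR,\ t\le1.\tag{B.1}$$

**Step 4: Return from the slices.** Choose $\delta>0$ so that the balls $\mathbb B_{\mathbb C}(\Phi(x),2\delta)$ are disjoint and each $H_x$ is holomorphic and bounded on its ball.

By Lemma A.1(1), $|T_x|\le(C/R)^{\kappa'N}$ on any fixed complex ball. By (I1) for $G_x$, we can write $T_x=\Psi_x\circ\Phi_x$ with $|\Psi_x|\le(C/R)^{\kappa'N}$ on the range of $H_x$. Define $\Psi=\Psi_x\circ H_x$ on the ball around $\Phi(x)$. By (I2), $\Psi(\Phi(y))=T_x(s_x(y))$ for $y$ near $x$.

We may assume that $|\Phi(\theta_i)-\Phi(x)|\le\delta$. Apply Proposition 2.2 to a multiple of $\Psi$ at the points $\Phi(\theta_i)$, with radius $\delta/1000^K$ and order $2\kappa'N$. It gives a polynomial $P$ of degree $O(N)$. For $|y-\theta_i|=tR$ with $t\le1$ and $R$ small,
$$|P(\Phi(y))-T_x(s_x(y))|\le(C/R)^{\kappa'N}(CtR)^{2\kappa'N}\le(C^3R)^{\kappa'N}t^N\le t^N/2 .$$
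Together with (B.1), this proves the claim for $f=P\circ\Phi$. ∎

## C. Proof of Theorem 3.1 and Theorem 3.2(1)

Let $\sigma=1$, let $q$ be as in (2.3), and normalize $\|S\|=1$. Let $\kappa$ be the constant of Proposition 2.3. All other constants in this proof are absolute.

**Step 1: The score is controlled by its norm.** Let $F$ be entire and invariant, with $|F|\le1$ on $\bigcup_i\mathbb B_{\mathbb C}(\theta_i,\kappa)$. Apply Proposition 2.3 with $R=1$ and $N=3$. It gives an invariant polynomial $f$ of degree at most $3\kappa$, with $\Lambda f=\Lambda F$ and $|f|\le2$ on each $\mathbb B(\theta_i,1)$.

Let $\xi'$ be an independent copy of $\xi$, and put $f^\flat(y)=\mathbb Ef(y+i\xi')$. This is an invariant polynomial, and $\mathbb Ef^\flat(x+\xi)=f(x)$. Hence $\int f^\flat(y)F_y(x)\,dy=f(x)$, and so $\Lambda f=\int f^\flat q=\mathbb E[f^\flat S]$. By Cauchy–Schwarz, invariance and Lemma A.1(1),
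$$|\Lambda F|^2\le\|f^\flat\|^2\le\sum_jw_j\,\mathbb E|f(\theta_j+\xi+i\xi')|^2\le(C(\kappa+d))^{3\kappa}.$$
By homogeneity, every invariant entire $F$ therefore satisfies
$$|\Lambda F|\le e^{C(\kappa^2+d^2)}\max_j\sup_{\mathbb B_{\mathbb C}(\theta_j,\kappa)}|F| .$$
Apply this to $F=F_{y+\zeta}$ with $|\zeta|\le1$, and use (A.1) with $\rho=\kappa+1$. Since $w_j\ge w$, we obtain (A.2) with
$$\log B=C(\kappa^2+d^2)+\log(1/w).$$

**Step 2: Band-limited approximation.** Set $\ell=C\big(\log(1/(\varepsilon w))+\kappa^2+d^2\big)$. Proposition A.3 gives an invariant entire $F$ with $\|S-F\|^2\le e^{-\ell/4}$ and $|F(z)|\le e^{\ell/3+\Omega|\operatorname{Im}z|}$, where $\Omega=Cd^{3/2}\ell^{3/2}$.

**Step 3: Polynomial approximation.** Let $R=C'\kappa^2\Omega$, with $C'$ a large absolute constant. Apply Proposition 2.3 to $e^{-\ell/3-2\kappa\Omega R}F$, with radius $2R$ and order $N=\lceil6\kappa\Omega R\rceil$. After rescaling and taking real parts, we obtain an invariant polynomial $f$ of degree
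$$L\le7\kappa^2\Omega R=7R^2/C' .$$
On the balls $\mathbb B(\theta_i,R)$ it satisfies
$$|f-F|\le e^{\ell/3+2\kappa\Omega R}2^{-N}\le e^{-\ell}.$$
By invariance, the same bound holds within distance $R$ of $\operatorname{supp}\pi$.

**Step 4: Tails.** Since $C'$ is large, Lemma A.1(2) applies. Together with $|F|\le e^{\ell/3}$ on $\mathbb R^d$, it gives
$$\|f-F\|^2\le e^{-2\ell}+10\cdot2^{d/2}e^{2\ell/3-R^2/8}\le2e^{-2\ell}.$$
Thus $\|S-f\|^2\le\varepsilon$, and
$$\deg f\le C\kappa^4d^3\Big(\log\frac1{\varepsilon w}+\kappa^2+d^2\Big)^3.\tag{C.1}$$
By (2.1), this proves Theorem 3.1.

**Step 5: Mixtures.** For the trivial group we may take $\kappa=1000^K$, by Proposition 2.2. After whitening, a perturbation of the covariance is again of the form (2.3). If $d\le K$, then (C.1) proves Theorem 3.2(1).

If $d>K$, write $y=(y',y'')$, where $y'$ lies in a $K$-dimensional subspace containing the means. Then $p(y)=p_0(y')\phi(y'')$ and
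$$S(y)=\sum_{|\alpha|\le2}S_\alpha(y')h_\alpha(y''),$$
where the $h_\alpha$ are orthonormal Hermite polynomials. Each $S_\alpha p_0$ has the form (2.3) in dimension $K$. Approximate each $S_\alpha$ with relative squared error $\varepsilon$. By orthogonality, this approximates $S$ with the same relative error, and the degree increases by at most $2$. ∎

## D. Proof of Theorem 3.2(2)

Let $e_K(L)$ be the supremum of $\mathrm{Loss}_L$ over univariate mixtures of $K$ unit-variance Gaussians with known equal weights and unknown means. Note that $e_1(0)=1$.

**Step 1: Two components.** Let $k\in\{L+1,L+2\}$ be even, and put $\beta=k^{1/6}$. For $Y=\pm\beta+\xi$, we have $p\ge e^{-\beta^2/2}\phi$. The score $S=y\tanh(\beta y)-\beta$ has $\|S\|\le1$, being a conditional expectation of $\pm\xi$. Orthogonality of the Hermite polynomials $He_k$ gives
$$\mathrm{Loss}_L\ge e^{-\beta^2/2}\,\big(\mathbb E[S(\xi)He_k(\xi)]\big)^2/k!\,.$$
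With $a_j=(j+\frac12)\pi/\beta$, the partial fraction expansion of $\tanh$ reads
$$y\tanh(\beta y)=\frac2\beta\sum_{j\ge0}\frac{y^2}{y^2+a_j^2}=\frac2\beta\sum_{j\ge0}\Big(1-a_j\int_0^\infty e^{-a_jt}\cos(ty)\,dt\Big).$$
The partial sums are bounded by $|y|$, so we may integrate term by term. Since $\mathbb E[He_k(\xi)\cos t\xi]=(-1)^{k/2}t^ke^{-t^2/2}$, all terms contribute with the same sign.

Keep only $j=0$ and $t\in[\sqrt k,\sqrt k+1]$. On this interval $t^ke^{-t^2/2}\ge e^{-1}(k/e)^{k/2}$. Using $k!\le e\sqrt k\,(k/e)^k$, we get
$$e_2(L)\ge c\,\beta^{-4}k^{-1/2}\exp\Big(-\frac{\beta^2}2-\frac{\pi(\sqrt k+1)}\beta\Big)\ge e^{-C(L+1)^{1/3}}.\tag{D.1}$$

**Step 2: A distant component doubles the order.** We claim that
$$e_{K+1}(2L+1)\ge e_K(L).\tag{D.2}$$
Let $p$ be a mixture with $K$ components and a score $S=q/p$. Put $\lambda=K/(K+1)$ and $p_t=\lambda p+(1-\lambda)\phi(\cdot-t)$. Then $S_t=\lambda q/p_t$ is a score of $p_t$. We have $|S_t|\le|S|$, and $S_t\to S$ pointwise as $t\to\infty$. Consequently $\|S_t\|_{L^2(p_t)}^2=\lambda\int S_tS\,p\to\lambda\|S\|^2$.

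Let $f_t$ be the projection of $S_t$ onto degree $2L+1$ in $L^2(p_t)$. It is bounded in both $L^2(p)$ and $L^2(\phi(\cdot-t))$. So its derivatives at $0$ and at $t$ are bounded.

The polynomial $u\mapsto f_t(tu)$ has degree at most $2L+1$. It is thus determined by its derivatives of order at most $L$ at $u=0$ and $u=1$, and these are $O(t^L)$. Hence all its coefficients are $O(t^L)$, and the coefficient of $y^j$ in $f_t$ is $O(t^{L-j})$. Along a subsequence, $f_t$ therefore converges to a polynomial $f$ of degree at most $L$. Along it,
$$\liminf\|S_t-f_t\|_{L^2(p_t)}^2\ge\lambda\|S-f\|^2\ge\lambda\|S-\Pi_LS\|^2 .$$
This proves (D.2).

**Step 3: Conclusion.** Iterating (D.2) from $e_1(0)=1$ gives $e_K(2^{K-1}-1)=1$. It also gives $e_K(L)\ge e_2(L')$ with $L'=\lfloor L/2^{K-2}\rfloor$.

Suppose $L<c\,2^K\log^3(1/\varepsilon)$. If $L'\le1$, then $e_2(L')=1$. Otherwise $L'+1<8c\log^3(1/\varepsilon)$, and (D.1) gives $e_2(L')>\varepsilon$ when $c$ is small. ∎

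## E. Projection models

### E.1 Proof of Theorem 3.3(1)

Constants may now depend on $(\mathcal M,\mu,\mathcal T)$. We show that for all large $\ell$ and all $\beta$, degree $C\ell^3$ gives loss at most $Ce^{-\ell/4}$. There are three ranges of $\beta$, separated by $C_1\sqrt\ell$ and $e^\ell$. The constant $C_1$ is chosen in Step 2.

Put $t_\alpha=\int[a\,x^\alpha+\langle v,\nabla x^\alpha\rangle]\,d\mu$. Taylor expansion in (2.4) gives
$$q_\tau(z)=\sum_\alpha\frac{(-\beta)^{|\alpha|}t_\alpha}{\alpha!}\,\partial^\alpha\phi(z),\qquad\beta^{|\alpha|}t_\alpha=\mathbb E[S\,He_\alpha(Y)].\tag{E.1}$$
Thus the kernel of $\tau\mapsto q_\tau$ does not depend on $\beta$. Passing to a complement, we assume it is zero. Fix a norm $|\tau|$ on $\mathcal T$, and normalize $\|S\|=1$.

For $\beta\ge1$, adding independent noise to $Y/\beta$ produces the model with $\beta=1$. Fisher information decreases under this operation, so $|\tau|\le C$.

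**Step 1: $\beta\le C_1\sqrt\ell$.** We first check (A.2) with $B=C(1+\beta)$. For $\beta\ge1$, this follows from (2.4), Cauchy's estimate for $\nabla\phi$, and (A.1).

For $\beta\le1$, (E.1) gives $\beta^{|\alpha|}|t_\alpha|\le C_\alpha$. Since $\mathcal T$ is finite-dimensional, there is $r$ with
$$|\tau|\le C\max_{|\alpha|\le r}|t_\alpha|\le C\beta^{-r}.$$
Also $|t_\alpha|\le C^{|\alpha|+1}|\tau|$ for all $\alpha$. Treating $|\alpha|\le r$ and $|\alpha|>r$ separately, we get $\beta^{|\alpha|}|t_\alpha|\le C^{|\alpha|+1}$. Cauchy's estimates in (E.1) then yield
$$|q(y+\zeta)|\le C\sup_{|\zeta'|\le C}|\phi(y+\zeta')|\qquad(|\zeta|\le1).$$
Because $\beta\mathcal M$ is bounded, (A.1) gives (A.2).

Proposition A.3 now provides $F$, with $\Omega=C\ell^{3/2}$. Take $R=C'\Omega$ with $C'$ large. Then $\beta\mathcal M\subset\mathbb B(0,R)$ for large $\ell$. By Lemma A.1(3), the Taylor polynomial of $F$ of degree $\lceil8\Omega R\rceil=O(\ell^3)$ is within $e^{-\ell}$ of $F$ on $\mathbb B(0,2R)$. Step 4 of Appendix C completes this case.

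**Step 2: $C_1\sqrt\ell\le\beta\le e^\ell$.** In the variable $u=y/\beta$,
$$S(\beta u)=\frac{\int\big[a(x)+\beta^2\langle v(x),u-x\rangle\big]e^{-\beta^2|u-x|^2/2}\,\mu(dx)}{\int e^{-\beta^2|u-x|^2/2}\,\mu(dx)}.\tag{E.2}$$
In particular, $|S(\beta u)|\le C\beta^2$ for bounded $u$.

Fix $x_0\in\mathcal M$ and let $k=\dim\mathcal M$. For $u$ near $x_0$, the analytic Morse lemma with parameters gives coordinates $x=\chi(u,s)$ on $\mathcal M$, with $s\in\mathbb R^k$ and $|s|\le c$, in which
$$|u-x|^2=\operatorname{dist}(u,\mathcal M)^2+|s|^2,\qquad\mu(dx)=J(u,s)\,ds .$$
Outside this chart, $|u-x|^2\ge\operatorname{dist}(u,\mathcal M)^2+c'$. So restricting both integrals in (E.2) to the chart changes the ratio by at most $\eta=C\beta^{k+2}e^{-c'\beta^2/2}$.

In the restricted ratio, the factor $e^{-\beta^2\operatorname{dist}(u,\mathcal M)^2/2}$ cancels. The remaining weight $e^{-\beta^2|s|^2/2}$ is positive and does not involve $u$. After shrinking the chart, the other factors extend holomorphically in $u$ to a complex ball around $x_0$ that is independent of $\beta$, and on which $\operatorname{Re}J\ge c$. The restricted ratio is therefore holomorphic and bounded by $C\beta^2$ on that ball.

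By compactness, there is $\delta>0$ such that Lemma A.2 applies at every $u$ within distance $\delta$ of $\mathcal M$. We apply it to $S(\beta u)\mathbf 1\{\operatorname{dist}(u,\mathcal M)\le2\delta\}$, with $B=C\beta^2\le Ce^{2\ell}$ and $N=\lceil6\ell\rceil$, and then truncate using Lemma A.1(3). This gives a polynomial $f$ of degree at most $C_2\ell$, with $C_2$ independent of $C_1$, such that
$$|f-S|\le e^{-\ell}+(C\ell)^d\eta\qquad\text{within distance }\delta\beta\text{ of }\beta\mathcal M .$$
Choose $C_1$ so large that the second term is at most $e^{-\ell}$ and that Lemma A.1(2) applies with $R=\delta\beta$. Since $\mathbb ES^4\le C\beta^4$, the event $|\xi|>\delta\beta$ contributes at most $C\beta^4e^{-\delta^2\beta^2/8}$ to $\|f-S\|^2$. Enlarging $C_1$ makes this at most $e^{-\ell}$.

**Step 3: $\beta\ge e^\ell$.** Split $v=v^{\mathrm{tan}}+\nu$ into its tangential and normal parts. Integration by parts on $\mathcal M$ in (2.4) gives $S=\mathbb E[S^c\mid Y]$, where
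$$S^c=b(x)+\beta\langle\nu(x),\xi\rangle,\qquad b=a-\operatorname{div}_\mu v^{\mathrm{tan}}.$$
With $L^2$ norms under the joint law of $(x,\xi)$, we have $\|S^c\|^2=\|b\|^2+\beta^2\|\nu\|^2$.

By Assumption 2.1(2), $\nu=\sum_jc_j\nabla P_j$ on $\mathcal M$. Taking the solution of least norm makes the $c_j$ analytic and linear in $\nu$. Extend $b$ and $c_j$ off $\mathcal M$ by nearest-point projection. They range over finite-dimensional spaces, so they extend holomorphically to a fixed complex neighborhood of $\mathcal M$, with bounds $C\|b\|$ and $C\|\nu\|$.

Lemmas A.2 and A.1(3) give polynomials $\tilde b,\tilde c_j$ of degree $O(\ell)$ that approximate them on a fixed $\delta$-neighborhood of $\mathcal M$, with errors $e^{-\ell}\|b\|$ and $e^{-\ell}\|\nu\|$. Define
$$f(y)=\tilde b(y/\beta)+\beta^2\sum_j\tilde c_j(y/\beta)P_j(y/\beta).$$
For $|\xi|\le\delta\beta$ we have $\beta^2P_j(x+\xi/\beta)=\beta\langle\nabla P_j(x),\xi\rangle+O(|\xi|^2)$. Since $1/\beta\le e^{-\ell}$, it follows that
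$$|f(Y)-S^c|\le Ce^{-\ell}\|S^c\|(1+|\xi|)^2 .$$
Also $|f|\le C\beta\|S^c\|$ within distance $\delta\beta$ of $\beta\mathcal M$. By Lemma A.1(2) and the Gaussian tail bound, the event $|\xi|>\delta\beta$ contributes at most $C\beta^2e^{-\delta^2\beta^2/8}\|S^c\|^2$ to the squared error. Hence $\|f-S^c\|\le Ce^{-\ell}\|S^c\|$.

Finally, $S$ is the orthogonal projection of $S^c$ onto functions of $Y$. So both $\|f-S\|$ and $\|S^c-S\|$ are at most $\|f-S^c\|$. Thus $\|S^c\|\le2\|S\|$ and $\|f-S\|\le Ce^{-\ell}\|S\|$. ∎

### E.2 Proof of Theorem 3.3(2)

The space $\mathcal B$ contains the coordinate functions. Evaluation therefore embeds the complex sphere $\{e\cdot e=1\}$ as a smooth closed affine surface in $\mathcal B_{\mathbb C}^*$. A volume $\Theta$ is a linear map from this space to $\mathbb C^s$.

A generic linear map to $\mathbb C^{s}$ restricts to a closed embedding of a smooth affine variety of dimension $k$ when $s\ge2k+1$; see, for example, [16]. So for $s\ge5$ and generic real $\Theta$, the coordinates of $e$ are polynomials in $\Theta(e)$. Taking real parts, we may assume these polynomials are real.

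Let $X(g)$ be the clean image, which is a polynomial in $g$. Its values at the first two coordinate vectors determine the first two columns of $g$ polynomially. The third column is their cross product. Hence $\Gamma(X(g))=g$ for a polynomial map $\Gamma$, and $X$ is an analytic embedding of $SO(3)$. This gives parts 1 and 3 of Assumption 2.1.

The entries of $\Gamma(y)^\top\Gamma(y)-I$ and of $y-X(\Gamma(y))$ vanish on $\mathcal M=X(SO(3))$. Suppose their differentials at $X(g)$ annihilate a vector $\dot y$. Then $\dot g=D\Gamma\,\dot y$ is tangent to $SO(3)$ and $\dot y=DX\,\dot g$. So $\dot y$ is tangent to $\mathcal M$, which proves part 2. ∎

### E.3 Proof of Proposition 3.4

At $\theta=1$, we have $p\le1/(2\beta)$ and $q=r-p$, where $r(y)=\frac12[\phi(y-\beta)+\phi(y+\beta)]$. Hence
$$\mathcal I=\int r^2/p-1\ge c\beta-1 .$$
On the other hand,
$$\mathcal I_L=\sup_{0\ne f,\ \deg f\le L}\frac{\big(\mathbb E[u\,f'(u+\xi/\beta)]\big)^2}{\mathbb E[f(u+\xi/\beta)^2]} .$$
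As $\beta\to\infty$, both quadratic forms converge, and the limit of the denominator is positive definite. So $\mathcal I_L$ stays bounded. ∎

## F. Proof of Corollary 3.5

Let $P\ne P'$ belong to $\mathcal P$. Their average $\bar p=(p+p')/2$ is a model (2.2) with $2K$ classes and weights at least $w/2$. The function $S=(p-p')/(p+p')$ is one of its weight scores, and
$$\|S\|_{L^2(\bar p)}^2=\frac12\int\frac{(p-p')^2}{p+p'}\ge H^2(P,P').$$
Let $f=\Pi_LS$ and $D=\|f\|^2$, both computed in $L^2(\bar p)$. Theorem 3.1 with $\varepsilon=1/2$ gives $D\ge H^2(P,P')/2$. Moreover,
$$\mathbb E_Pf-\mathbb E_{P'}f=2D,\qquad\operatorname{Var}_Pf+\operatorname{Var}_{P'}f\le2D.\tag{F.1}$$
Threshold the empirical mean $\mathbb E_nf$ midway between the two expectations. By Chebyshev's inequality, the total error is at most $2/(nD)$. This proves part 1.

For part 2, note that $Q_n(P)$ is the supremum of $(\mathbb E_nf-\mathbb E_Pf)^2/\operatorname{Var}_Pf$ over nonconstant polynomials of degree at most $L$. Put $t^2=Q_n(P)+1/n$. Then $Q_n(P)$ and $Q_n(\widehat P)$ are both at most $t^2$. If $\widehat P\ne P$, apply (F.1) with $P'=\widehat P$:
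$$2D\le t\Big(\sqrt{\operatorname{Var}_Pf}+\sqrt{\operatorname{Var}_{\widehat P}f}\Big)\le2t\sqrt D .$$
So $H^2(\widehat P,P)\le2D\le2t^2$. Finally, $\mathbb E_PQ_n(P)=\big(\binom{d+L}L-1\big)/n$. ∎
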